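\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\hyp}[1]{\hat{\mathfrak{#1}}}
\newcommand{\hs}[1]{\mathfrak{#1}}
\newcommand{\Hyp}[1]{\hat{\mathcal{#1}}}
\newcommand{\Hs}[1]{\mathcal{#1}}
\newcommand{\IH}{\widehat{\mathcal{IH}}}

\title{Finite generation and distortion in cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finitely generated group acting properly on a finite dimensional CAT(0) cube complex is undistorted and of type $F_\infty$, provided the stabilizers of all intersections of hyperplanes are finitely generated. In a locally finite complex, this hypothesis holds exactly when any two points of an orbit are joined by some geodesic that stays near the orbit. This removes hyperbolicity, cocompactness and finite presentability from a quasiconvexity criterion of Beeker and Lazarovich.
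\end{abstract}

\section{Introduction}

Since the work of Sageev \cite{Sag95}, actions on CAT(0) cube complexes have been a standard way to study a group and its subgroups. The best understood subgroups are those that act cocompactly on a convex subcomplex. In a cubulated hyperbolic group they are precisely the quasiconvex subgroups, by Haglund \cite{Hag08} and Sageev--Wise \cite{SaWi15}. Other finitely generated subgroups can be much wilder. The kernels studied by Bestvina and Brady \cite{BeBr97} need not be finitely presented, and they are often distorted \cite{Tra17}. Here a finitely generated group acting on a cube complex is called \emph{undistorted} if its orbit maps are quasi-isometric embeddings.

Beeker and Lazarovich \cite{BeLa18} found that hyperplane stabilizers detect distortion. For a CAT(0) cube complex $\X$, let $\IH$ be the set of non-empty intersections of finite collections of hyperplanes. The empty collection is allowed, so $\X\in\IH$. Suppose that a hyperbolic group $G$ acts properly and cocompactly on $\X$. Their Theorem 1.1 says that a finitely presented subgroup $H$ is quasiconvex if and only if $\Stab_H(\hyp t)$ is finitely presented for all $\hyp t\in\IH$, if and only if its hyperplane stabilizers are quasiconvex in $G$. They left open whether finite generation can take the place of finite presentability.

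We show that it can, and that the hyperbolic group $G$ is not needed. Say that a group $H$ acting on $\X$ is \emph{weakly quasiconvex} if there are a vertex $x$ and a number $R$ such that any two points of $Hx$ are joined by \emph{at least one} combinatorial geodesic in the $R$-neighborhood of $Hx$.

\begin{theorem}\label{thm:main}
Let $H$ be a group acting properly on a finite dimensional, locally finite CAT(0) cube complex $\X$. The following are equivalent.
\begin{enumerate}
\item\label{m1} $H$ is weakly quasiconvex.
\item\label{m2} $\Stab_H(\hyp t)$ is finitely generated for every $\hyp t\in\IH$.
\item\label{m3} $H$ is finitely generated and its hyperplane stabilizers are weakly quasiconvex.
\item\label{m4} $\Stab_H(\hyp t)$ is undistorted and of type $F_\infty$ for every $\hyp t\in\IH$.
\end{enumerate}
\end{theorem}

The hyperbolic case answers the question from \cite{BeLa18}.

\begin{corollary}\label{cor:hyp}
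Let a hyperbolic group $G$ act properly and cocompactly on a CAT(0) cube complex. For a finitely generated subgroup $H$ the following are equivalent.
\begin{enumerate}
\item\label{h1} $H$ is quasiconvex in $G$.
\item\label{h2} $\Stab_H(\hyp t)$ is finitely generated for every $\hyp t\in\IH$.
\item\label{h3} The hyperplane stabilizers of $H$ are quasiconvex in $G$.
\item\label{h4} For some finite generating set of $H$, they are all quasiconvex in the Cayley graph of $H$.
\end{enumerate}
\end{corollary}

Two examples show what to expect outside the hyperbolic setting. First let $H$ be the kernel of the map $(F_2)^d\to\Z$ sending every basis element to $1$, acting on a product of $d$ trees. An intersection of $j$ hyperplanes is stabilized by the corresponding kernel in $(F_2)^{d-j}$, which is finitely generated unless $j=d-1$. Since $H$ is not of type $F_d$ (see \cite{BeBr97}), intersections of high codimension cannot be left out of (\ref{m2}).

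Next let $H=\{(a,b,c)\in\Z^3\mid a+b+c=0\}$ act on the standard cubing of $\mathbb R^3$. This action satisfies (\ref{m2}). However, the median of $(n,n,-2n)$, $(n,-2n,n)$ and $(-2n,n,n)$ is $(n,n,n)$, so $H$ does not act cocompactly on any $L^1$-isometrically embedded CAT(0) subcomplex. The proofs in \cite{BeLa18} work by folding until such a subcomplex appears, so a different method is required.

The substantial half of Theorem \ref{thm:main} holds for arbitrary actions. Call a subcomplex \emph{cocompact} if it is $H$-invariant and has finitely many orbits of cubes.

\begin{theorem}\label{thm:general}
Let $H$ act on a CAT(0) cube complex $\X$ of dimension $d<\infty$, and suppose that $\Stab_H(\hyp t)$ is finitely generated for every $\hyp t\in\IH$.
\begin{enumerate}[label=(\alph*)]
\item\label{ga} Every cocompact subcomplex $K$ lies in a cocompact subcomplex $L$ such that any two vertices of $K$ are joined in $L$ by a geodesic of $\X$.
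\item\label{gb} The stabilizers of cubes are finitely generated. If they are of type $F_\infty$, then so is $H$.
\item\label{gc} If vertex stabilizers are finite, then $H$ is undistorted and of type $F_\infty$, and its Dehn function is $O(n^{d+1})$.
\end{enumerate}
\end{theorem}

Recall that a group has the \emph{Howson property} if the intersection of any two finitely generated subgroups is finitely generated.

\begin{corollary}\label{cor:howson}
Let $G$ be a finitely generated group with the Howson property. Suppose that $G$ acts on a finite dimensional CAT(0) cube complex with finite vertex stabilizers and finitely generated hyperplane stabilizers. Then every finitely generated subgroup of $G$ is undistorted, both in the complex and in $G$, and is of type $F_\infty$. In particular, cocompactly cubulated groups with the Howson property are coherent, and a cocompactly cubulated hyperbolic group is locally quasiconvex if and only if it has the Howson property.
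\end{corollary}

Several special cases were known. For finitely presented groups acting properly with finitely generated hyperplane stabilizers, undistortion is proved in \cite[Theorem 1.2]{BeLa18} when $d=2$, and when the group is free or a surface group. That paper also reports independent work of S.~Brown on VH complexes. For products of two trees, compare Guirardel's core \cite{Gui05}. Koberda, Mangahas and Taylor \cite{KMT17} proved that finitely generated star-free subgroups of right-angled Artin groups are undistorted, which we extend in Corollary \ref{cor:raag}. Groves and Manning \cite{GrMa23} showed that, for a cocompact action of a hyperbolic group, quasiconvexity of hyperplane stabilizers is equivalent to quasiconvexity of cube stabilizers. Part \ref{gb} obtains finite generation of the latter with no geometric hypothesis. The later folding constructions of Dani--Levcovitz \cite{DaLe21} and Ben-Zvi--Kropholler--Lyman \cite{BKL22} give finite objects for subgroups with a cocompact convex core, so they do not reach the second example above.

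Our main tool is a \emph{saturation sequence} $K_0\subseteq K_1\subseteq\cdots$, in which $K_{i+1}$ supplies geodesics for $K_i$ inside every proper intersection of hyperplanes. Induction on dimension provides such a sequence of cocompact subcomplexes. We make no attempt to show that it terminates. Instead we show that paths in $K_0$ can be straightened, and cycles filled, after a number of steps that depends only on $d$.

One step deals with any family of pairwise disjoint hyperplanes. This would suffice in a product of trees, but in general the hyperplanes cannot be divided into finitely many such families \cite{ChHa13}. We get around this by projecting a chain to the cubes determined by families of transverse hyperplanes. All projections of the same dimension can be cancelled simultaneously, and there are only $d$ dimensions to go through.

The model for this argument is the theory of lopsided, or ample, sets, developed by Lawrence \cite{Law83}, Bollob\'as--Radcliffe \cite{BoRa95} and Bandelt--Chepoi--Dress--Koolen \cite{BCDK06,BCDK26}. For subsets of a finite cube, that theory relates connectivity of sections, isometric embedding, and the presence of a cube over each shattered set of coordinates. Sections \ref{sec:sat}--\ref{sec:geo} can be read as a coarse version of it, with losses independent of the number of hyperplanes. The filtration behind Section \ref{sec:maps} is analogous to that of Varchenko and Gelfand for real hyperplane arrangements \cite{VaGe87}.

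\section{Preliminaries}

\subsection{CAT(0) cube complexes}

The facts recalled here are standard; see \cite{Sag95,Sag14}. Throughout, $\X$ is a CAT(0) cube complex of dimension $d$. The results are trivial for $d=0$, so we assume $1\le d<\infty$. Paths are edge paths, and distances are measured in the $1$-skeleton. We write $\hs h$ for a halfspace and $\hyp h$ for the hyperplane that bounds it.

A path is a geodesic if and only if it crosses no hyperplane twice. In that case it crosses exactly the hyperplanes that separate its endpoints. The \emph{interval} $I(x,y)$ is the set of vertices that lie in every halfspace containing both $x$ and $y$. It is \emph{convex}: it contains the vertices of every geodesic with endpoints in it. The \emph{median} $m(x,y,z)$ is the vertex that lies in every halfspace containing at least two of $x,y,z$.

Distinct hyperplanes are either disjoint or transverse. They are transverse exactly when all four intersections of their halfspaces contain vertices. A \emph{transverse family} is a set $\sigma$ of pairwise transverse hyperplanes, possibly empty. A \emph{$\sigma$-cube} is a cube crossed by the members of $\sigma$ and by no other hyperplane. Such cubes exist, so $|\sigma|\le d$, and a $\sigma$-cube is determined by any one of its vertices.

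The assignment $\sigma\mapsto\hyp t_\sigma=\bigcap_{\hyp h\in\sigma}\hyp h$ is a bijection from transverse families to $\IH$. The set $\hyp t_\sigma$ is a CAT(0) cube complex of dimension at most $d-|\sigma|$. Its cubes correspond to the cubes of $\X$ crossed by every member of $\sigma$. In particular, its vertices correspond to the $\sigma$-cubes. Its hyperplanes correspond to those $\hyp k\notin\sigma$ for which $\sigma\cup\{\hyp k\}$ is a transverse family. A geodesic of $\hyp t_\sigma$ between two $\sigma$-cubes crosses each hyperplane of $\X$ that separates them once, and crosses no other.

The \emph{carrier} of $\hyp h$, the union of the cubes that it crosses, is a convex subcomplex isomorphic to $\hyp h\times[0,1]$. If $\delta$ is a geodesic of $\hyp h$ between the midpoints of edges $e$ and $e'$, we call $\delta\times[0,1]$ a \emph{ladder} from $e$ to $e'$. Its two \emph{sides} $\delta\times\{0\}$ and $\delta\times\{1\}$ are geodesics of $\X$. More generally, the ladder contains a geodesic of $\X$ from either endpoint of $e$ to either endpoint of $e'$.

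We will use the following observation from \cite{BCGNW09}.

\begin{lemma}\label{lem:dilworth}
The hyperplanes separating two vertices $x,y$ can be divided into $d$ families, each consisting of pairwise disjoint hyperplanes.
\end{lemma}

\begin{proof}
Order the halfspaces that contain $y$ but not $x$ by inclusion. Incomparable ones are transverse, so antichains have at most $d$ elements. By Dilworth's theorem this finite poset is a union of $d$ chains.
\end{proof}

\subsection{Group actions}

Groups act by cubical automorphisms, and inversions are allowed. On a locally finite complex, an action is proper if and only if vertex stabilizers are finite. We write $H_\sigma=\Stab_H(\hyp t_\sigma)$. This is the setwise stabilizer of $\sigma$, so it contains the intersection of the stabilizers of the members of $\sigma$ with finite index.

\begin{definition}
An action of $H$ on $\X$ has \emph{Property FG} if $H_\sigma$ is finitely generated for every transverse family $\sigma$, including the empty one.
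\end{definition}

\begin{lemma}\label{lem:inherit}
Let $H$ act on $\X$.
\begin{enumerate}
\item If the action has Property FG, so does the action of each $H_\sigma$ on $\hyp t_\sigma$.
\item If $K$ is a cocompact subcomplex, then $K\cap\hyp t_\sigma$ is non-empty for only finitely many orbits of families $\sigma$, and it is an $H_\sigma$-cocompact subcomplex of $\hyp t_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
An intersection of hyperplanes of $\hyp t_\sigma$ has the form $\hyp t_\rho$ with $\rho\supseteq\sigma$. Its stabilizer in $H_\sigma$ is $H_\sigma\cap H_\rho$, which has finite index in $H_\rho$. The second statement holds because there are finitely many $H$-orbits of pairs $(Q,\sigma)$, where $Q$ is a cube of $K$ and $\sigma$ is a set of hyperplanes crossing $Q$.
\end{proof}

\begin{lemma}\label{lem:basepoint}
If $H$ is weakly quasiconvex, then the defining condition holds for every vertex, with $R$ depending on the vertex.
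\end{lemma}

\begin{proof}
Suppose it holds for $x$ and $R$. Let $x'$ be a vertex at distance $r$ from $x$, and let $p,q\in Hx'$. Join $p$ to $q$ by a path $\gamma=(v_0,\dots,v_n)$ made of a path of length $r$, a geodesic in the $R$-neighborhood of $Hx$, and another path of length $r$. At most $2r$ hyperplanes are crossed by $\gamma$ more than once.

Put $u_0=p$ and $u_{i+1}=m(u_i,v_{i+1},q)$. A halfspace containing $q$ contains $u_i$ if and only if it contains some $v_j$ with $j\le i$. Hence $u_n=q$, consecutive $u_i$ are equal or adjacent, and after deleting repetitions they form a geodesic. A hyperplane separating $u_i$ from $v_i$ is crossed by $\gamma$ both before and after $v_i$. So $u_i$ is within $2r$ of $v_i$, and thus within $R+3r$ of $Hx'$.
\end{proof}

\section{Saturations of subcomplexes}\label{sec:sat}

No group is involved in this section or the next two. We study subcomplexes that are well behaved inside all proper intersections of hyperplanes, with the aim of showing that they are well behaved in $\X$ itself.

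\begin{definition}
A subcomplex $K'$ \emph{saturates} a subcomplex $K\subseteq K'$ if, for every \emph{non-empty} transverse family $\sigma$, any two vertices of $K\cap\hyp t_\sigma$ are joined by a geodesic of $\hyp t_\sigma$ that lies in $K'$. A \emph{saturation sequence} is a sequence $K_0\subseteq K_1\subseteq\cdots$ in which each term saturates the previous one.
\end{definition}

In particular, two edges of $K_i$ dual to the same hyperplane are joined by a ladder in $K_{i+1}$.

\begin{example}
Let $\X=[0,1]^3$, and let $K$ be the hexagon that avoids $(0,0,0)$ and $(1,1,1)$. Each hyperplane is a square, and meets $K$ in two opposite corners. The union of the three squares at $(0,0,0)$ saturates $K$, and so does the union of the three squares at $(1,1,1)$. Thus there need not be a smallest saturation. Note also that a ladder along one hyperplane brings in new edges dual to others. This is why we work with sequences.
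\end{example}

Until the end of Section \ref{sec:geo} we fix a saturation sequence $(K_i)$. Its tails are saturation sequences too, so every statement below may be applied with shifted indices.

\begin{lemma}\label{lem:straighten}
Let $\gamma$ be a path in $K_0$ and let $\Hyp S$ be a family of pairwise disjoint hyperplanes. There is a path in $K_1$ with the same endpoints that crosses each member of $\Hyp S$ at most once, and crosses no hyperplane more often than $\gamma$ does.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ crosses some member of $\Hyp S$. Let $e$ be its first edge dual to a member $\hyp h$ of $\Hyp S$, and let $e'$ be its last edge dual to $\hyp h$. Replace the subpath from $e$ to $e'$, inclusive, by a geodesic with the same endpoints in a ladder from $e$ to $e'$ in $K_1$. This geodesic lies in the carrier of $\hyp h$, so it crosses no other member of $\Hyp S$. Now repeat with the part of $\gamma$ after $e'$, which lies in $K_0$ and does not cross $\hyp h$. Replacing a subpath by a geodesic never increases the number of times a hyperplane is crossed.
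\end{proof}

Let $\sigma$ be a transverse family and let $\tau$ be a finite set of hyperplanes not in $\sigma$. A collection of $\sigma$-cubes \emph{shatters} $\tau$ if, for every choice of one halfspace for each member of $\tau$, some cube of the collection lies in all the chosen halfspaces.

\begin{lemma}\label{lem:shatter}
If $\sigma\neq\emptyset$ and the $\sigma$-cubes of $K_0$ shatter $\tau$, then $K_{|\tau|}$ contains a $(\sigma\cup\tau)$-cube.
\end{lemma}

\begin{proof}
We use induction on $|\tau|$, the case $\tau=\emptyset$ being trivial. Pick $\hyp k\in\tau$, and choose a halfspace for each member of $\tau'=\tau\setminus\{\hyp k\}$. There are two $\sigma$-cubes of $K_0$ that lie in the chosen halfspaces and are separated by $\hyp k$. They are joined by a geodesic of $\hyp t_\sigma$ in $K_1$, which crosses $\hyp k$ and no member of $\tau'$. Its edge dual to $\hyp k$ gives a $(\sigma\cup\{\hyp k\})$-cube of $K_1$ in the chosen halfspaces. Hence the $(\sigma\cup\{\hyp k\})$-cubes of $K_1$ shatter $\tau'$, and the induction hypothesis applies.
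\end{proof}

\section{Maps to cubes}\label{sec:maps}

Lemma \ref{lem:shatter} concerns a bounded number of hyperplanes. To handle arbitrarily many at once we pass from paths to chains, where corrections made in different cubes can simply be added. All chains are finite cellular chains with integer coefficients.

Identify the carrier of each hyperplane $\hyp h$ with $\hyp h\times[0,1]$. The projection to $[0,1]$ extends continuously to $\X$ by the constants $0$ and $1$. For a transverse family $\rho$, these functions are the coordinates of a cellular map
\[\pi_\rho:\X\to[0,1]^\rho,\]
which restricts to an isomorphism on every $\rho$-cube. We also write $\pi_\rho$ for the induced chain map. It sends a $\sigma$-cube to a face parallel to $[0,1]^\sigma$, up to sign, if $\sigma\subseteq\rho$. Otherwise it sends it to zero.

Let $A_\rho$ be the complex of those chains in $[0,1]^\rho$ that are killed by each of the projections $[0,1]^\rho\to[0,1]^{\rho\setminus\{\hyp h\}}$, for $\hyp h\in\rho$. Thus $\pi_\rho(c)\in A_\rho$ whenever $\pi_{\rho'}(c)=0$ for all $\rho'\subsetneq\rho$.

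\begin{lemma}\label{lem:A}
Let $\rho$ be a transverse family.
\begin{enumerate}
\item\label{A1} In degree $n$, the complex $A_\rho$ has a basis with one element for each $n$-element subset $\sigma\subseteq\rho$, namely the alternating sum of all the faces parallel to $[0,1]^\sigma$. If $\rho\ne\emptyset$, then every cycle in $A_\rho$ is a boundary in $A_\rho$.
\item\label{A2} If $a$ is a chain in a $\rho$-cube and $\pi_\rho(a)\in A_\rho$, then $\pi_{\rho'}(a)=0$ for every transverse family $\rho'$ that does not contain $\rho$.
\item\label{A3} Let $c$ be an $n$-chain in $\X$ with $0\neq\pi_\rho(c)\in A_\rho$. Then for some $n$-element subset $\sigma\subseteq\rho$, the $\sigma$-cubes occurring in $c$ shatter $\rho\setminus\sigma$. For a given $c$ there are only finitely many such $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain complex of $[0,1]$, with vertices $v_0,v_1$ and edge $e$, splits as $\Z v_0\oplus D$. Here $D$ is the contractible complex with basis $e$ and $v_1-v_0$, and it is the kernel of the map to a point. The chain complex of $[0,1]^\rho$ is the tensor product of $|\rho|$ copies of $\Z v_0\oplus D$, and expanding this product gives $A_\rho=D^{\otimes\rho}$. This proves (\ref{A1}).

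For (\ref{A2}), choose $\hyp h\in\rho\setminus\rho'$. On the given cube, $\pi_{\rho'}$ factors through the projection that forgets the $\hyp h$-coordinate, and this projection kills $a$.

For (\ref{A3}), the basis in (\ref{A1}) shows that, for some $\sigma$, every face parallel to $[0,1]^\sigma$ occurs in $\pi_\rho(c)$. Each of these faces is the image of a $\sigma$-cube occurring in $c$, which is the shattering statement. It follows that each member of $\rho$ separates two vertices of the support of $c$. Only finitely many hyperplanes do so.
\end{proof}

Taken together, the maps $\pi_\rho$ lose no information.

\begin{lemma}\label{lem:detect}
If $c$ is an $n$-chain, $n\ge0$, and $\pi_\rho(c)=0$ for every transverse family $\rho$, then $c=0$.
\end{lemma}

\begin{proof}
Suppose $c\ne0$. Fix a vertex $o$. Let $v$ be a vertex of the support of $c$ at maximal distance from $o$, and let $Q$ be a cube occurring in $c$ that contains $v$, say a $\sigma$-cube. Let $\rho$ consist of the hyperplanes that are dual to an edge at $v$ and separate $v$ from $o$. Any two of them are transverse, as witnessed by $o$, $v$ and two neighbors of $v$. By maximality, $\sigma\subseteq\rho$.

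Suppose that $Q'$ occurs in $c$ and has the same image in $[0,1]^\rho$ as $Q$. Then $Q'$ is a $\sigma$-cube, and it has a vertex $v'$ that no member of $\rho$ separates from $v$. If $m(o,v,v')\neq v$, then the first edge of a geodesic from $v$ to this median is dual to a hyperplane separating $v$ from both $o$ and $v'$. That hyperplane belongs to $\rho$, a contradiction. So $v$ lies on a geodesic from $o$ to $v'$. Maximality gives $v'=v$, and hence $Q'=Q$. Thus nothing cancels the image of $Q$ in $\pi_\rho(c)$.
\end{proof}

The next lemma is the key step. Its point is that the index $d^2$ does not depend on the chain.

\begin{lemma}[The Cancellation Lemma]\label{lem:cancel}
Let $\Hyp A$ be any set of hyperplanes and let $c$ be an $n$-chain in $K_0$, with $n\ge1$. Suppose that $\pi_\rho(c)$ is a cycle for every transverse family $\rho\subseteq\Hyp A$. Then there is an $(n+1)$-chain $b$ in $K_{d^2}$ such that $\pi_\rho(c-\partial b)=0$ for every such $\rho$.
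\end{lemma}

\begin{proof}
In this proof all transverse families are contained in $\Hyp A$. For $j=0,\dots,d$ we construct a chain $c_j$ that differs from $c$ by the boundary of a chain in $K_{jd}$ and satisfies $\pi_\rho(c_j)=0$ whenever $|\rho|\le j$. Since $n\ge1$, we may take $c_0=c$.

Suppose that $c_{j-1}$ is given. If $|\rho|=j$, then $\pi_\rho(c_{j-1})$ is a cycle in $A_\rho$. Let $P$ be the set of those $\rho$ of size $j$ for which this cycle is non-zero. By Lemma \ref{lem:A}(\ref{A3}), the set $P$ is finite, and for each $\rho\in P$ there is $\sigma\subseteq\rho$ of size $n\ge 1$ such that the $\sigma$-cubes of $K_{(j-1)d}$ shatter $\rho\setminus\sigma$. Lemma \ref{lem:shatter} provides a $\rho$-cube $Q_\rho$ in $K_{jd}$. By Lemma \ref{lem:A}(\ref{A1}), there is a chain $b_\rho$ in $Q_\rho$ with
\[\pi_\rho(b_\rho)\in A_\rho\qquad\text{and}\qquad\pi_\rho(\partial b_\rho)=\pi_\rho(c_{j-1}).\]
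By Lemma \ref{lem:A}(\ref{A2}), $\pi_{\rho'}(b_\rho)=0$ for every $\rho'\ne\rho$ of size at most $j$. Therefore
\[c_j=c_{j-1}-\sum_{\rho\in P}\partial b_\rho\]
is as required. Since transverse families have at most $d$ members, $c_d$ proves the lemma.
\end{proof}

\section{Geodesics and fillings}\label{sec:geo}

We apply the Cancellation Lemma twice. The first application is immediate.

\begin{proposition}\label{prop:homology}
For all $n\ge1$, every $n$-cycle in $K_0$ is a boundary in $K_{d^2}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cancel} to the set of all hyperplanes, and then Lemma \ref{lem:detect}.
\end{proof}

The second pushes a path into the interval between its endpoints, where Lemma \ref{lem:dilworth} becomes available.

\begin{lemma}\label{lem:interval}
If $x$ and $y$ are joined by a path in $K_0$, then they are joined by a path in $K_{d^2+1}$ whose vertices lie in $I=I(x,y)$.
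\end{lemma}

\begin{proof}
Among the halfspaces that contain neither $x$ nor $y$, let $\Hs A$ be the set of maximal ones, and let $\Hyp A$ be the set of their hyperplanes. Only finitely many hyperplanes separate a given vertex from $x$, so a vertex lies outside $I$ if and only if it lies in a member of $\Hs A$. Distinct members of $\Hs A$ are not nested, and their complements meet. Hence members of $\Hs A$ with a common vertex are bounded by a transverse family.

The given path defines a $1$-chain with boundary $y-x$. For every transverse family $\rho\subseteq\Hyp A$ we have $\pi_\rho(x)=\pi_\rho(y)$, so Lemma \ref{lem:cancel} applies. It gives a $1$-chain $c$ in $K_{d^2}$ with $\partial c=y-x$ and $\pi_\rho(c)=0$ for all these $\rho$.

Fix $\hs h\in\Hs A$, and orient the edges dual to $\hyp h$ into $\hs h$. For a finite set $T\subseteq\Hs A\setminus\{\hs h\}$, let $w(T)$ be the sum of the coefficients $c(e)$ of the edges $e$ that are dual to $\hyp h$ and lie in all members of $T$. If there is such an edge, then the members of $T\cup\{\hs h\}$ have a common vertex. They are then bounded by a transverse family $\rho$, and $w(T)$ is, up to sign, the coefficient of an edge in $\pi_\rho(c)$. So $w(T)=0$ in all cases.

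Let $E_{\hs h}$ be the set of edges occurring in $c$ that are dual to $\hyp h$ and lie in no other member of $\Hs A$. Equivalently, these are the edges of $c$ dual to $\hyp h$ whose initial vertex $e^-$ is in $I$. By inclusion--exclusion,
\[\sum_{e\in E_{\hs h}}c(e)=\sum_T(-1)^{|T|}w(T)=0 .\]
Thus the coefficients of the $0$-chain $z_{\hs h}=\sum_{e\in E_{\hs h}}c(e)\,e^-$ sum to zero.

Let $Y$ be the subgraph of $K_{d^2+1}$ spanned by its vertices in $I$. Any two edges of $E_{\hs h}$ are joined by a ladder in $K_{d^2+1}$. One side of this ladder is a geodesic between their initial vertices, and it lies in $Y$ because $I$ is convex. Therefore $z_{\hs h}$ is a boundary in $Y$.

Finally, let $c_I$ be the part of $c$ supported on edges with both endpoints in $I$. Each edge of $c$ with exactly one endpoint in $I$ belongs to exactly one set $E_{\hs h}$. Restricting the equation $\partial c=y-x$ to the vertices of $I$ gives
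\[y-x=\partial c_I-\sum_{\hs h\in\Hs A}z_{\hs h},\]
where the sum has finitely many non-zero terms. So $y-x$ is a boundary in $Y$, which means that $x$ and $y$ lie in the same component of $Y$.
\end{proof}

\begin{proposition}\label{prop:geodesic}
Two vertices in the same component of $K_0$ are joined by a geodesic of $\X$ that lies in $K_{d^2+d+1}$.
\end{proposition}

\begin{proof}
The path given by Lemma \ref{lem:interval} crosses only hyperplanes that separate its endpoints. Divide these into $d$ families by Lemma \ref{lem:dilworth}, and apply Lemma \ref{lem:straighten} to each family in turn. The resulting path crosses no hyperplane twice.
\end{proof}

It remains to fill loops by discs. The \emph{area} of a loop in a subcomplex is the least number of squares in a disc diagram for it in that subcomplex.

\begin{lemma}\label{lem:area}
Let $\Hyp S_1,\dots,\Hyp S_i$ be families of pairwise disjoint hyperplanes, $i\ge1$. A loop $\gamma$ in $K_0$ of length at most $\ell$ that crosses only members of these families has area at most $(i-1)\ell^i$ in $K_i$.
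\end{lemma}

\begin{proof}
We may assume $\ell\ge2$. Suppose that $\gamma$ crosses a member of $\Hyp S_i$. Choose a shortest subpath $e\alpha e'$ whose first and last edges are dual to the same $\hyp h\in\Hyp S_i$. No other member of $\Hyp S_i$ separates $e$ from $e'$, so $\alpha$ crosses each of them an even number of times. By minimality, $\alpha$ crosses no member of $\Hyp S_i$.

If $i=1$, then $\alpha$ is trivial and $ee'$ is a backtrack. Removing backtracks one at a time shows that $\gamma$ has area zero.

Let $i\ge2$, and take a ladder from $e$ to $e'$ in $K_1$. Let $\beta$ be the side with the same endpoints as $\alpha$, and let $\beta'$ be the other side. Both sides cross only hyperplanes that $\alpha$ crosses. Since $\beta$ is a geodesic, $|\beta|\le\min(|\alpha|,|\gamma|-|\alpha|)$. So $\gamma$ splits into the boundary of a ladder with at most $\ell$ squares, the loop $\alpha\beta^{-1}$, and the loop $\gamma'$ obtained by replacing $e\alpha e'$ with $\beta'$. The last two loops have length at most $\ell$. The edges of $\gamma'$ dual to members of $\Hyp S_i$ are edges of $\gamma$, and so lie in $K_0$. Hence the operation can be repeated on $\gamma'$, still using ladders in $K_1$.

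After at most $\ell/2$ operations we are left with at most $\ell$ loops in $K_1$, each of length at most $\ell$ and crossing only members of $\Hyp S_1,\dots,\Hyp S_{i-1}$. By induction, the area of $\gamma$ in $K_i$ is at most $\ell^2+\ell(i-2)\ell^{i-1}\le(i-1)\ell^i$.
\end{proof}

\begin{proposition}\label{prop:loops}
A loop of length $\ell$ in $K_0$ has area at most $d(\ell+1)^{d+1}$ in $K_{(d+1)^2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:geodesic}, we can join the base point $o$ to each vertex of the loop by a geodesic in $K_{d^2+d+1}$. This divides the loop into $\ell$ triangles of perimeter at most $\ell+1$, each made of an edge and two geodesics. Such a triangle crosses only hyperplanes that separate $o$ from the farther endpoint of the edge. Apply Lemma \ref{lem:dilworth}, and then Lemma \ref{lem:area} with $i=d$.
\end{proof}

\section{Undistorted subgroups}

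We now return to group actions and prove the results of the introduction. The statement about cube stabilizers needs only Lemmas \ref{lem:A} and \ref{lem:detect}, so we begin with it.

\begin{lemma}\label{lem:cubes}
If the action of $H$ on $\X$ has Property FG, then the stabilizer of every cube is finitely generated.
\end{lemma}

\begin{proof}
A $\sigma$-cube is a vertex of $\hyp t_\sigma$, so by Lemma \ref{lem:inherit} it suffices to treat vertices. Let $M_j$ be the $\Z H$-module of $0$-chains in $\X$ killed by all $\pi_\rho$ with $|\rho|<j$. Then $M_0$ consists of all $0$-chains, and $M_{d+1}=0$ by Lemma \ref{lem:detect}.

By Lemma \ref{lem:A}, the maps $\pi_\rho$ with $|\rho|=j$ identify $M_j/M_{j+1}$ with a direct sum of copies of $\Z$, one for each such $\rho$. A generator of this copy is represented by the alternating sum of the vertices of any $\rho$-cube, and $H_\rho$ acts on it by a sign. So $M_j/M_{j+1}$ is a direct sum of modules induced from sign representations of groups $H_\rho$. Each of these summands is finitely presented, since $H_\rho$ is finitely generated.

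We claim that every finitely generated submodule $N\le M_j$ lies in a finitely presented submodule of $M_j$, and argue by downward induction on $j$. Enlarging $N$, we may assume that its image $P$ in $M_j/M_{j+1}$ is a sum of finitely many of the summands above. Then $P$ is finitely presented, so $N\cap M_{j+1}$ is finitely generated. By induction it lies in a finitely presented submodule $N'\le M_{j+1}$. Now $(N+N')/N'\cong P$, so $N+N'$ is finitely presented, proving the claim.

Let $V$ be the stabilizer of a vertex. The cyclic module $\Z[H/V]$ is a direct summand of $M_0$, and hence of any submodule that contains it. By the claim it is finitely presented. So the kernel of $\Z H\to\Z[H/V]$ is generated by finitely many elements $g_i-1$ with $g_i\in V$. If $V'$ is the subgroup generated by the $g_i$, then $\Z[H/V']\to\Z[H/V]$ is an isomorphism, and thus $V'=V$.
\end{proof}

We will use Brown's criterion \cite[Theorems 2.2 and 3.2]{Bro87} in the following form. Let $H$ act on a contractible complex with cell stabilizers of type $F_\infty$, and write the complex as a directed union of connected cocompact subcomplexes. Suppose that each of these includes into another one by a map that is trivial on $\pi_1$ and on homology in all positive degrees. Then $H$ is finitely presented and of type $FP_\infty$, that is, of type $F_\infty$.

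\begin{proof}[Proof of Theorem \ref{thm:general}]
We prove \ref{ga} by induction on $d$, the case $d=0$ being trivial.

We first show that every cocompact subcomplex $K$ is saturated by a cocompact subcomplex. By Lemma \ref{lem:inherit}, the non-empty families $\sigma$ with $K\cap\hyp t_\sigma\ne\emptyset$ have finitely many orbit representatives $\sigma_1,\dots,\sigma_r$. By the same lemma, the induction hypothesis applies to the action of $H_{\sigma_i}$ on $\hyp t_{\sigma_i}$. It gives an $H_{\sigma_i}$-cocompact subcomplex $L_i\subseteq\hyp t_{\sigma_i}$ containing a geodesic between any two vertices of $K\cap\hyp t_{\sigma_i}$. Add to $K$ all $H$-translates of the closed cubes of $\X$ that correspond to cubes of $L_1,\dots,L_r$. The result is cocompact and saturates $K$.

Next, $K$ lies in a connected cocompact subcomplex $K_0$. Indeed, fix a vertex $x$ and a finite generating set $S$ of $H$. Choose paths from $x$ to each $sx$, for $s\in S$, and to one vertex in each orbit of vertices of $K$. Then add their translates to $K$.

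By the previous two paragraphs, there is a saturation sequence $K_0\subseteq K_1\subseteq\cdots$ of cocompact subcomplexes. Let $L$ be the component of $K_{(d+1)^2}$ containing $K_0$. It is cocompact, and it satisfies \ref{ga} by Proposition \ref{prop:geodesic}. This completes the induction.

The first assertion of \ref{gb} is Lemma \ref{lem:cubes}. By Propositions \ref{prop:homology} and \ref{prop:loops}, the inclusion $K_0\to L$ is trivial on homology in positive degrees and on $\pi_1$. Since $K$ was arbitrary, the second assertion follows from Brown's criterion applied to the family of all connected cocompact subcomplexes of $\X$.

For \ref{gc}, assume that vertex stabilizers are finite. Then so are cube stabilizers, and $H$ is of type $F_\infty$ by \ref{gb}. The complex $L$ is connected and locally finite, and $H$ acts on it properly and cocompactly. By the \v Svarc--Milnor lemma, $g\mapsto gx$ is a quasi-isometry from $H$ to $L$ with its own path metric. By \ref{ga}, this metric agrees on $Hx\subseteq K_0$ with that of $\X$. Hence $H$ is undistorted.

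Finally, extend the orbit map to an equivariant map from the Cayley graph of $H$ to $K_0$ that sends edges to paths. A loop of length $n$ is sent to a loop of length $O(n)$, which has area $O(n^{d+1})$ in $L$ by Proposition \ref{prop:loops}. Apply a quasi-inverse $L\to H$ of the orbit map to the vertices of a disc diagram of this area. This fills the original loop by $O(n^{d+1})$ loops of uniformly bounded length, which gives the bound on the Dehn function.
\end{proof}

For the converse direction we adapt Short's argument on intersections of quasiconvex subgroups \cite{Sho91}.

\begin{lemma}\label{lem:convex}
Let $\X$ be locally finite, and let $H$ act properly and be weakly quasiconvex. Let $C$ be a non-empty convex subcomplex such that each vertex lies in only finitely many $H$-translates of $C$. Then $P=\Stab_H(C)$ is weakly quasiconvex and finitely generated.
\end{lemma}

\begin{proof}
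Choose a vertex $x\in C$, and let $R$ be given for $x$ by Lemma \ref{lem:basepoint}. The set $N$ of vertices within $R$ of $Hx$ consists of finitely many $H$-orbits. So does the set of pairs $(v,C')$, where $C'$ is a translate of $C$ and $v\in N\cap C'$. Hence $P$ has finitely many orbits on $N\cap C$, and $N\cap C$ lies in the $R'$-neighborhood of $Px$ for some $R'$.

Any two points of $Px$ are joined by a geodesic with vertices in $N$, and this geodesic lies in $C$ by convexity. So $P$ is weakly quasiconvex. Following such geodesics shows that $P$ is generated by the finitely many elements that move $x$ by at most $2R'+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{m1}$\implies$\ref{m2}: Given a transverse family $\sigma$, let $C$ be the intersection of the carriers of its members, with $C=\X$ if $\sigma=\emptyset$. Each vertex lies in finitely many carriers, so Lemma \ref{lem:convex} applies to $C$. The finitely generated group $\Stab_H(C)$ permutes the finitely many hyperplanes whose carriers contain $C$. It therefore contains $H_\sigma$ with finite index.

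\ref{m2}$\implies$\ref{m1}: Apply Theorem \ref{thm:general}\ref{ga} to $K=Hx$. The cocompact subcomplex $L$ lies in a bounded neighborhood of $Hx$.

\ref{m2}$\implies$\ref{m3} and \ref{m4}: By Lemma \ref{lem:inherit}, Theorem \ref{thm:general} applies to the action of $H_\sigma$ on $\hyp t_\sigma$, which has finite vertex stabilizers. So $H_\sigma$ is of type $F_\infty$, and it is undistorted and weakly quasiconvex in $\hyp t_\sigma$. The distance between two $\sigma$-cubes in $\hyp t_\sigma$ differs by at most $d$ from the distance in $\X$ between a vertex of one and a vertex of the other. This gives (\ref{m4}). When $\sigma$ is a single hyperplane, the ladders over geodesics of $\hyp t_\sigma$ contain the geodesics required in (\ref{m3}).

\ref{m3}$\implies$\ref{m2}: The group $H_\emptyset=H$ is finitely generated by assumption. If $\hyp k\in\sigma$, apply \ref{m1}$\implies$\ref{m2} to the action of $\Stab_H(\hyp k)$ on $\X$. It shows that $\Stab_H(\hyp k)\cap H_\sigma$ is finitely generated, and this subgroup has finite index in $H_\sigma$.

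The implication \ref{m4}$\implies$\ref{m2} is trivial.
\end{proof}

For the corollaries, recall from \cite{Sho91} that in any group with a fixed finite generating set, quasiconvex subgroups are finitely generated and the intersection of two of them is quasiconvex. Note also that if $G$ is finitely generated and acts on $\X$, then its orbit maps are Lipschitz. So a subgroup of $G$ that is undistorted in $\X$ is undistorted in $G$.

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The complex is finite dimensional and locally finite, and its $1$-skeleton is hyperbolic and quasi-isometric to $G$. Geodesics with the same endpoints are uniformly close, so a subgroup of $G$ is weakly quasiconvex if and only if it is quasiconvex in $G$. Thus (\ref{h1}), (\ref{h2}) and (\ref{h3}) are equivalent by Theorem \ref{thm:main}. If they hold, then $H$ is hyperbolic and its hyperplane stabilizers are undistorted in it, which gives (\ref{h4}). Conversely, (\ref{h4}) implies that finite intersections of hyperplane stabilizers are finitely generated, which gives (\ref{h2}).
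\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:howson}]
Let $H\le G$ be finitely generated. By the Howson property, its intersection with finitely many hyperplane stabilizers of $G$ is finitely generated. So the action of $H$ has Property FG, and Theorem \ref{thm:general}\ref{gc} applies. For the last sentence, a proper cocompact action is weakly quasiconvex, and so has finitely generated hyperplane stabilizers. Locally quasiconvex hyperbolic groups have the Howson property by \cite{Sho91}.
\end{proof}

We give two further applications.

\begin{corollary}
Let $G$ be hyperbolic relative to finitely generated virtually abelian subgroups, and let it act properly and cocompactly on $\X$. A subgroup $H$ is relatively quasiconvex if and only if its action has Property FG.
\end{corollary}

\begin{proof}
We use three facts from \cite[Theorems 1.2, 1.5 and 9.1]{Hru10}. Undistorted subgroups are relatively quasiconvex. The intersection of two relatively quasiconvex subgroups is relatively quasiconvex. A relatively quasiconvex subgroup is hyperbolic relative to finitely many subgroups of conjugates of peripheral subgroups, so in our situation it is finitely generated.

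If $H$ has Property FG, it is undistorted and hence relatively quasiconvex. Conversely, each $G_\sigma$ is undistorted, by Theorem \ref{thm:main} applied to $G$. So if $H$ is relatively quasiconvex, then $H_\sigma=H\cap G_\sigma$ is relatively quasiconvex and hence finitely generated.
\end{proof}

Let $A_\Gamma$ be the right-angled Artin group on a finite graph $\Gamma$. For a clique $\Delta$, let $\lk(\Delta)$ be the subgraph spanned by the vertices outside $\Delta$ that are adjacent to all of $\Delta$. In particular, $\lk(\emptyset)=\Gamma$.

\begin{corollary}\label{cor:raag}
Let $H\le A_\Gamma$. Suppose that $H\cap gA_{\lk(\Delta)}g^{-1}$ is finitely generated for all $g\in A_\Gamma$ and all cliques $\Delta$, including the empty one. Then $H\cap gA_\Lambda g^{-1}$ is undistorted and of type $F_\infty$ for all $g$ and all induced subgraphs $\Lambda$. In particular, this is true of $H$.
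\end{corollary}

\begin{proof}
Let $\X$ be the universal cover of the Salvetti complex. The stabilizers in $A_\Gamma$ of the members of $\IH$ are the groups $gA_{\lk(\Delta)}g^{-1}$, so $H$ is weakly quasiconvex by Theorem \ref{thm:main}. The coset $gA_\Lambda$ spans a convex subcomplex with stabilizer $gA_\Lambda g^{-1}$, and distinct translates of this subcomplex are disjoint. Apply Lemma \ref{lem:convex}, and then Theorem \ref{thm:main} again.
\end{proof}

For a star-free subgroup, the intersections with $\Delta\ne\emptyset$ are all trivial. So Corollary \ref{cor:raag} extends parts (2) and (3) of \cite[Theorem 1.2]{KMT17}.

In a hyperbolic group, quasiconvex and undistorted mean the same thing. One might therefore hope to generalize \cite[Theorem 1.1]{BeLa18} by showing that a finitely generated group with undistorted hyperplane stabilizers is undistorted. The next example shows that this is false, which explains the role of weak quasiconvexity in Theorem \ref{thm:main}.

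\begin{example}
Form $\Gamma$ from a path with four vertices by replacing each vertex with an edge and joining consecutive edges completely. Let $H$ be the kernel of the map $A_\Gamma\to\Z$ that sends every generator to $1$. The graph $\Gamma$ is connected and is not a join, so $H$ is finitely generated \cite{BeBr97} and quadratically distorted \cite[Theorem 1.1]{Tra17}. On the other hand, the link of each vertex $v$ is a cone, so $A_{\lk(v)}=\langle v'\rangle\times A_\Lambda$ for some vertex $v'$ and subgraph $\Lambda$. Then $H\cap A_{\lk(v)}$ is the graph of a homomorphism $A_\Lambda\to\langle v'\rangle$, and so is undistorted. Since $H$ is normal, all its hyperplane stabilizers are undistorted.
\end{example}

\begin{remark}
We do not know whether a saturation sequence of cocompact subcomplexes can always be chosen to be eventually constant. By Section \ref{sec:geo}, that would give every action with Property FG a contractible, isometrically embedded, cocompact subcomplex. Nor do we know whether the bound on the Dehn function in Theorem \ref{thm:general} can be made quadratic.
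\end{remark}

\end{document}
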